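\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fin}{\hfill$\blacktriangleleft$}

\title{When does the winner take all? Exact criteria for macroscopic hubs in preferential attachment trees with fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Bianconi--Barab\'asi tree, each node attracts newcomers in proportion to the product of its degree and a random fitness. We determine, for every fitness distribution, whether hubs acquire a positive fraction of the edges, and whether a single hub acquires almost all of them. Let $q(x)$ be the fitness exceeded with probability $e^{-x}$, and let $Q=\limsup_{x\to\infty}q(2x)/q(x)$. The maximal degree after $n$ steps is $o(n)$ in probability if and only if $Q=1$. If $Q>1$, then along a sequence of sizes almost all edges belong to a tight number of nodes. There is a sequence of sizes along which one node has a proportion $1-o(1)$ of the edges if and only if $Q=\infty$ and there is no $c>0$ such that $q(x+c)\ge xq(x)$ for all large $x$. For power-law and log-normal fitness, one node dominates at all sizes outside a set of logarithmic density zero. The two criteria need no regularity or moment assumption. The associated Crump--Mode--Jagers process need not have a Malthusian parameter, and may explode.
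\end{abstract}

\section{Introduction}

Two basic questions about the hubs of a growing network are which nodes they are, and how much of the network they control. For preferential attachment driven by degree alone, the first question has been studied through \emph{persistent hubs}, nodes that have maximal degree from some time onwards~\cite{DM,Galashin,BaBh}. Iyer~\cite{Iyer} obtained criteria for persistence in Crump--Mode--Jagers (CMJ) branching processes without assuming a Malthusian parameter, and later showed that the natural summability conjecture for persistence is false~\cite{IyerCounter}. The method of~\cite{Iyer} needs the waiting times between the births of an individual's children to be independent. As noted there, this excludes networks whose nodes carry a random attribute.

The best known network of this kind is that of Bianconi and Barab\'asi~\cite{BB}, where the attribute is a multiplicative fitness. Here the second question has been central from the start. Bianconi and Barab\'asi predicted a `winner-takes-all' phase, in which one node holds a non-vanishing fraction of all edges. Borgs, Chayes, Daskalakis and Roch~\cite{BCDR} proved that a positive fraction of the edges can escape to nodes of ever higher fitness (see also~\cite{DO}), and asked how these edges are shared out. Dereich, Mailler and M\"orters~\cite{DMM} showed that the winner does \emph{not} take all when the fitness is bounded and its tail is regularly varying at the endpoint: the maximal degree is then $o(n)$ in probability. Mailler, M\"orters and Senkevich~\cite{MMS} found limit laws for the maximal degree for classes of bounded distributions in the Malthusian regime. Degrees of order $n$ do occur in a different model, due to Freeman and Jordan~\cite{FJ}.

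These results do not say for which fitness distributions the prediction of~\cite{BB} is right. There are two obstacles.
\begin{itemize}
\item The analyses in~\cite{DMM,MMS} locate the hub in an explicit window of birth times and fitnesses. This requires a regular tail.
\item Unbounded fitness is excluded in both papers. In that case there is no Malthusian parameter, the CMJ process grows faster than exponentially, and it may explode.
\end{itemize}
For unbounded fitness, criteria for explosion and results on the limiting infinite tree appear in~\cite{IyerExpl}, and super-linear variants are studied in~\cite{IL}. Growth rates of related branching processes in discrete generations are found in~\cite{PKTM,PKM}.

\subsection{Overview of the results and organisation}
\begin{enumerate}
\item Theorem~\ref{thm:macro} gives a necessary and sufficient condition for the maximal degree to be $o(n)$ in probability. It also shows that the alternative is extreme: when the condition fails, there are arbitrarily large sizes at which a few hubs hold almost all edges.
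\item Theorem~\ref{thm:winner} gives a necessary and sufficient condition for a \emph{single} node to hold almost all edges along a sequence of sizes. This property is not monotone in the tail. It fails for stretched exponential tails, holds for power laws, and fails again for very heavy tails.
\end{enumerate}
Both criteria apply to every distribution on $(0,\infty)$. Our proofs never locate the hubs precisely. Instead they compare the tree with copies of itself in which one sub-tree has been delayed, removed or inserted.

Section~\ref{sec:results} contains the model, the theorems and examples. Section~\ref{sec:proofs} contains the proofs: auxiliary results are in Section~\ref{sec:aux}, Theorem~\ref{thm:macro} is proved in Sections~\ref{sec:diffuse} and~\ref{sec:hubs}, and Theorem~\ref{thm:winner} in Section~\ref{sec:winner}.

\section{Description of the model and main results}\label{sec:results}

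Let $\mu$ be a probability measure on $(0,\infty)$, and let $W,W_0,W_1,\dots$ be independent with law $\mu$. The tree $\cT_0$ consists of the node $0$. Given $\cT_n$ and the fitnesses, we form $\cT_{n+1}$ by attaching the node $n+1$ as a child of $j\in\{0,\dots,n\}$ with probability proportional to
\[
W_j\,\bigl(\deg^+(j,\cT_n)+1\bigr),
\]
where $\deg^+$ is the number of children. Let $D_n^{(1)}\ge D_n^{(2)}\ge\cdots$ be the ranked out-degrees of $\cT_n$. They sum to $n$.

\begin{defn}
Let $\cN\subseteq\N$ be infinite, and let $n\to\infty$ in $\cN$. We say that, along $\cN$,
\begin{enumerate}
\item the tree is \emph{diffuse} if $D_n^{(1)}/n\to0$ in probability;
\item the tree is \emph{dominated by hubs} if for every $\eps>0$ there is $k\in\N$ with
\[\liminf\Pp\bigl(D_n^{(1)}+\dots+D_n^{(k)}\ge(1-\eps)n\bigr)\ge1-\eps;\]
\item \emph{the winner takes all} if $D_n^{(1)}/n\to1$ in probability.
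\end{enumerate}
\end{defn}

Our criteria are stated in terms of
\[
q(x):=\inf\{w:\Pp(W>w)\le e^{-x}\},\quad x>0,\qquad\text{and}\qquad Q:=\limsup_{x\to\infty}\frac{q(2x)}{q(x)}\in[1,\infty].
\]
The function $q$ is positive and non-decreasing, and $\Pp(W>q(x))\le e^{-x}\le\Pp(W\ge q(x))$. We have $Q=1$ exactly when $q$ is slowly varying.

\begin{thm}\label{thm:macro}
Let $\mu$ be any probability measure on $(0,\infty)$.
\begin{enumerate}
\item\label{it:diffuse} If $Q=1$, the tree is diffuse along $\N$.
\item\label{it:hubs} If $Q>1$, the tree is dominated by hubs along some infinite set $\cN$. If $\liminf_{x\to\infty}q(Cx)/q(x)>1$ for some $C>1$, one may take $\cN=\N$.
\end{enumerate}
In particular, $D_n^{(1)}/n\to0$ in probability if and only if $Q=1$.
\end{thm}

We call $\mu$ \emph{ultra-heavy} if there is $c>0$ such that $q(x+c)\ge xq(x)$ for all large $x$. If $\E[W^a]<\infty$ for some $a>0$, then $\log q(x)=O(x)$, so $\mu$ is not ultra-heavy.

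\begin{thm}\label{thm:winner}
Let $\mu$ be any probability measure on $(0,\infty)$.
\begin{enumerate}
\item\label{it:iff} The winner takes all along some infinite set $\cN$ if and only if $Q=\infty$ and $\mu$ is not ultra-heavy.
\item\label{it:density} Suppose that $\E[W^a]<\infty$ for some $a>0$, and that $q(Cx)/q(x)\to\infty$ for every $C>1$. Then the winner takes all along a set of logarithmic density one.
\end{enumerate}
\end{thm}

\begin{exs}
In order of increasing tails, we have the following.
\begin{enumerate}
\item If $\mu$ is bounded, or $\Pp(W>w)$ equals $\exp(-e^w)$ or $\exp(-w^{\log w})$ for large $w$, then $Q=1$ and the tree is diffuse.
\item If $-\log\Pp(W>w)$ is regularly varying with index $\beta\in(0,\infty)$, then $Q=2^{1/\beta}$. This covers Gaussian, exponential and stretched exponential tails. The tree is dominated by hubs along $\N$, but there is no sequence along which the winner takes all.
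\item For log-normal and power-law fitness, the winner takes all along a set of logarithmic density one.
\item Let $\Pp(W>w)=\exp\bigl(-\log w/(\log\log w)^\kappa\bigr)$ for large $w$, with $\kappa>0$. Then $\log q(x+c)-\log q(x)\sim c(\log x)^\kappa$. The tree is dominated by hubs along $\N$, and the winner takes all along some sequence if and only if $\kappa<1$. \fin
\end{enumerate}
\end{exs}

\begin{rmq}
Subsequences cannot be avoided in general. Let $q=k!$ on $(x_k,x_{k+1}]$, where $x_1=0$ and the $x_k$ are chosen recursively as follows. The law obtained by freezing $q$ at the value $k!$ is bounded. By Theorem~\ref{thm:macro}, there is $n_k\ge k$ such that $\Pp(D^{(1)}_{n_k}\ge n_k/k)\le1/k$ under that law. Take $x_{k+1}\ge\max\{2^k,2x_k,\log(k(n_k+1))\}$. The true tree and the frozen tree can be coupled to agree for $n_k$ steps with probability at least $1-1/k$, so the true tree is diffuse along $(n_k)$. However, $Q=\infty$ and $\log q(x)=O(x)$, so the winner takes all along another sequence. \fin
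\end{rmq}

\begin{rmq}
The large hubs found here are not persistent. If $Q>1$, every fixed node has degree $o(n)$ in probability, by Lemma~\ref{lem:degrees}. Theorem~\ref{thm:macro} then shows that almost surely there is no persistent hub in the sense of~\cite{Iyer}. \fin
\end{rmq}

\begin{rmq}
The following heuristic, familiar from models of mutant clones~\cite{Durrett}, guides the proofs. If nodes growing at rate $w$ are born into a population growing at rate $r$, their later sizes have a power-law tail with exponent $r/w$. The total size is spread over many nodes if $r/w\to1$, over a few if $r/w$ stays below $1$, and sits on one node if $r/w\to0$. Ultra-heavy tails are exceptional because each leader is replaced before it can outgrow its predecessors. \fin
\end{rmq}

\section{Proofs of the results}\label{sec:proofs}

We write $O_\Pp$ and $o_\Pp$ for orders of magnitude in probability.

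\subsection{Auxiliary lemmata}\label{sec:aux}

We realise the tree inside a CMJ process. Each individual $v$ of the Ulam--Harris tree carries independent standard exponential variables $U_v$ and $\xi_v$. We call $U_v$ its \emph{level}, and its fitness is $W_v:=q(U_v)$, which has law $\mu$. Given these marks, $v$ has children at ages forming a Poisson process with intensity $\xi_vW_ve^{W_vs}\,ds$.

We use Kendall's representation of the Yule process (\cite{Kendall}, \cite[Section~III.11]{AN}). It says that, given only $W_v$, this is the pure birth process in which an individual with $k$ children gives birth at rate $W_v(k+1)$. Let $\tau_v$ be the birth time of $v$, the root being born at time $0$. Label the first individuals $0,1,2,\dots$ in order of birth, and call them \emph{nodes}. By the usual embedding argument, the genealogical trees at the times $\tau_0,\tau_1,\dots$ have the law of $(\cT_n)$. The limit $\tau_\infty:=\lim_n\tau_n$ may be finite.

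For $t\in\mathbb R$ put
\[
G_v(t):=e^{W_v(t-\tau_v)},\quad S_v(t):=\xi_v(G_v(t)-1)^+,\quad A(t):=\sum_vS_v(t),\quad M(t):=\sum_{v:\tau_v\le t}\xi_vG_v(t).
\]
We write $A_{<w}$ and $A_{\ge w}$ for the parts of $A$ with $W_v<w$ and $W_v\ge w$. Note that
\begin{equation}\label{eq:grow}
S_v(s)\le e^{-W_v(t-s)}S_v(t)\qquad\text{for }s\le t.
\end{equation}

Let $\mathcal F_t$ be generated by the births up to time $t$ and the marks of the individuals born by then. Given $\mathcal F_{\tau_n}$, the next birth is the first point after $\tau_n$ of a Poisson process with mean function $\sum_{i\le n}S_i$, and the newborn has independent marks. Hence, with $\Gamma_i:=A(\tau_i)$,
\[
\Pi:=\{(\Gamma_i,U_i,\xi_i):i\ge1\}
\]
is a unit-rate Poisson process with i.i.d.\ marks, independent of the marks of the root. In particular, $A$ is a continuous increasing bijection from $[0,\tau_\infty)$ to $[0,\infty)$. Let $T$ be its inverse, and define the \emph{shares}
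\[
p_i(z):=S_i(T(z))/z,\qquad z>0.
\]
They sum to one, and $\sum_i|z'p_i(z')-zp_i(z)|=|z'-z|$. Rounding $z$ to an integer is therefore harmless.

Since $M(t)=A(t)+\sum_{\Gamma_i\le A(t)}\xi_i$, the law of large numbers gives
\begin{equation}\label{eq:Xi}
\Xi:=\sup_{0\le t<\tau_\infty}\frac{M(t)}{A(t)+1}<\infty\quad\text{almost surely.}
\end{equation}
The Borel--Cantelli lemma, applied along powers of $2$, shows that for each $\sigma\in(0,1)$, almost surely for all large $z$,
\begin{gather}
\max_{\Gamma_i\le z}U_i\le(1+\sigma)\log z,\qquad\max_{\Gamma_i\le z}\xi_i\le2\log z,\label{eq:max}\\
\#\{i:\Gamma_i<z,\ \xi_i\ge1,\ U_i>(1-\sigma)\log z\}\ge z^{\sigma/2}.\label{eq:many}
\end{gather}

The first lemma allows us to prove both theorems for the shares instead of the degrees.

\begin{lem}\label{lem:degrees}
We have $\max_i|\deg^+(i,\cT_n)-np_i(n)|=O_\Pp(\sqrt n)$. If $\mu$ is unbounded, or has no atom at the top of its support, then $p_i(z)\to0$ almost surely for each fixed $i$.
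\end{lem}

\begin{proof}
The number of children of $i$ has compensator $S_i$. Stopping at $\tau_n$ gives
\[\E\sum_i\bigl(\deg^+(i,\cT_n)-S_i(\tau_n)\bigr)^2=\E\sum_iS_i(\tau_n)=\E\Gamma_n=n.\]
Also $\sum_i|S_i(\tau_n)-np_i(n)|=|\Gamma_n-n|=O_\Pp(\sqrt n)$. For the second claim, some node $j$ has $W_j>W_i$. If $\tau_\infty=\infty$, then $S_i(t)/S_j(t)\to0$. Otherwise $S_i$ is bounded on $[0,\tau_\infty)$.
\end{proof}

Write $\omega$ for the whole marked family tree. For an individual $v$ other than the root, let $\omega_v$ be the sub-tree started by $v$, with times measured from $\tau_v$, and let $\omega\setminus v$ be the rest.

\begin{lem}\label{lem:mecke}
Let $\omega'$ be an independent copy of $\omega$. For measurable $g\ge0$,
\[
\E\sum_{v\ne0}g(\omega\setminus v,\,\mathrm{parent}(v),\,\tau_v,\,\omega_v)=\E\sum_u\int_{\tau_u}^\infty g(\omega,u,s,\omega')\,dS_u(s).
\]
\end{lem}

\begin{proof}
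Fix $u$, and condition on its marks and on everything outside its sub-tree. The pairs $(\tau_v,\omega_v)$, over the children $v$ of $u$, form a Poisson process with intensity $dS_u(s)\,\Pp(d\omega')$. Apply the Mecke equation~\cite[Theorem~4.1]{LP}, and sum over $u$.
\end{proof}

We think of the right-hand side as \emph{inserting} $\omega'$ into $\omega$ at time $s$. If $g$ does not depend on $u$, insertions before $\tau_\infty$ have intensity $dA(s)$. After an insertion, $A(t)$ becomes $A(t)+A'(t-s)$, where $A'$ is computed from $\omega'$. The corresponding inverse $T^+$ satisfies $T^+(z)\le T(z)$, and is non-decreasing in $s$.

\begin{lem}\label{lem:speed}
For $\gamma\in(0,1)$ there are $\rho_0>0$ and an integrable random variable $Y\ge0$ such that, for all $\rho\ge\rho_0$, $z>0$ and $s\le T(z)$,
\[
dA(s)\le\rho\bigl((1+\gamma)A(s)+Y\bigr)\,ds+dA_{\ge\rho}(s)\qquad\text{and}\qquad A_{\ge\rho}(s)\le ze^{-\rho(T(z)-s)}.
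\]
\end{lem}

\begin{proof}
Choose $\rho_0$ with $\E\min(W/\rho_0,1)<\gamma$, and let
\[Y:=\sup_{x\ge0}\Bigl(\sum_{i\ge0:\,\Gamma_i\le x}\xi_i\min(W_i/\rho_0,1)-\gamma x\Bigr).\]
Up to the term $i=0$, this is the supremum of a compound Poisson process with negative drift whose jumps have an exponential moment. Hence $\E Y<\infty$. The derivative of $A_{<\rho}$ at $s$ equals $\sum_{\tau_i\le s,\,W_i<\rho}W_i(S_i(s)+\xi_i)$, which is at most $\rho A(s)+\rho(\gamma A(s)+Y)$. The second inequality follows from~\eqref{eq:grow}.
\end{proof}

\subsection{Proof of Item~\ref{it:diffuse} of Theorem~\ref{thm:macro}}\label{sec:diffuse}

For $\alpha\in(0,1)$, call $v$ \emph{$\alpha$-supported} if it has a strict ancestor $u$ with $W_u\ge\alpha W_v$. Define
\[
F_n(y):=\E\,\#\{v:\ v\text{ is $\alpha$-supported},\ \xi_v\le\sqrt n,\ \xi_vG_v(T(n))\ge y\}.
\]
We first show that large supported nodes come with many smaller ones. We then show that hubs are supported when $Q<\infty$.

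\begin{lem}\label{lem:shift}
For $y>0$ and $K\ge1$ we have $F_n(y/K)\ge K^\alpha F_n(y)$.
\end{lem}

\begin{proof}
For a supported $v$, let $u$ be its oldest strict ancestor with $W_u\ge\alpha W_v$. Apply Lemma~\ref{lem:mecke} to the child of $u$ whose sub-tree contains $v$. This gives
\[
F_n(y)=\E\sum_{u\in\omega}\sum_{v\in\omega'}\chi(u,v)\int_{\tau_u}^\infty\mathbf 1\bigl\{\xi_ve^{W_v(T^+(n)-s-\tau'_v)}\ge y\bigr\}\,\xi_uW_ue^{W_u(s-\tau_u)}\,ds.
\]
Here $\tau'_v$ is the birth time of $v$ in $\omega'$. The factor $\chi(u,v)$ indicates that $\xi_v\le\sqrt n$ and that $u$ is the first individual on the path from the root to $u$ with fitness at least $\alpha W_v$. It does not depend on $s$.

Fix $\omega,\omega',u,v$ with $\chi(u,v)=1$, and put $h:=(\log K)/W_v$. Replacing $s$ by $s+h$ does not decrease $T^+(n)$. So if the event in the integral holds at $s$ with threshold $y$, it holds at $s+h$ with threshold $y/K$. The shift multiplies the density by $e^{W_uh}\ge K^\alpha$.
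\end{proof}

\begin{lem}\label{lem:support}
Suppose that $Q<\infty$. If $\mu$ is bounded, with essential supremum $w^*$, suppose also that $\E[W/(w^*-W)]\le1$. Then there is $\alpha\in(0,1)$ such that, almost surely,
\[\max\{p_i(z): i\text{ is not $\alpha$-supported}\}\to0\qquad\text{as }z\to\infty.\]
If $Q=1$, this holds for every $\alpha\in(0,1)$.
\end{lem}

\begin{proof}
For $0<\alpha<\alpha'<1$ and $x\in\N$, put $\rho_x:=\alpha q(x+1)$, $\lambda_x:=\alpha'q(x+1)$ and $\kappa_x:=\E[W/(\lambda_x-W);\,W<\rho_x]$. We choose $\alpha,\alpha'$ and $\sigma\in(0,1/2)$ so that
\begin{equation}\label{eq:choice}
\limsup_{x\to\infty}\kappa_x<1\qquad\text{and}\qquad\alpha'\limsup_{x\to\infty}\frac{q(x+1)}{q(\sigma x/2)}<(1-\sigma)^2.
\end{equation}
If $\mu$ is unbounded, then $\kappa_x\to0$ for any $\alpha<\alpha'$, because $\E[W;W<\rho]=o(\rho)$. If $\mu$ is bounded, then $\E[W/(w^*-W);W\le\alpha w^*]<1$, so the first condition holds for $\alpha'$ close to $1$. When $Q=1$ the second limit superior equals $1$, so any $\alpha$ is possible, with $\sigma$ small. When $1<Q<\infty$, the law $\mu$ is unbounded and that limit superior is finite. We then take $\sigma=1/4$ and $\alpha'$ small.

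Put $z_0:=e^{\sigma x}$, $z_1:=e^{(x+1)/(1-\sigma)}$ and $h_x:=\log(1+z_1)/q(\sigma x/2)$. By~\eqref{eq:many}, for large $x$ some node born before $T(z_0)$ has $\xi_i\ge1$ and $W_i\ge q(\sigma x/2)$. This node alone ensures that
\begin{equation}\label{eq:duration}
T(z_1)\le T(z_0)+h_x.
\end{equation}

Let $N_x$ count the individuals born in $(T(z_0),T(z_0)+h_x]$ that have level at least $x$ and whose strict ancestors all have fitness below $\rho_x$. We bound $\E N_x$ by summing Laplace transforms along ancestral lines, as in~\cite{Iyer}. Condition on $\mathcal F_{T(z_0)}$, and give an individual $v$ the weight $e^{-\lambda_x(\tau_v-T(z_0))}$. The future children of an existing node $i$ with $W_i<\rho_x$ have expected total weight
\[\xi_iG_i(T(z_0))\frac{W_i}{\lambda_x-W_i}\le\xi_iG_i(T(z_0))\frac{\alpha}{\alpha'-\alpha}.\]
Each further generation, through parents of fitness below $\rho_x$, multiplies the expected weight by $\kappa_x$. The level of an individual is independent of its birth time and ancestry. Since $\E M(T(z_0))=2z_0+1$, we get for large $x$
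\[
\E N_x\le\frac{\alpha}{\alpha'-\alpha}\cdot\frac{2z_0+1}{1-\kappa_x}\,e^{\lambda_xh_x}e^{-x}.
\]
By~\eqref{eq:choice} this decays exponentially. So almost surely $N_x=0$ for all large $x$.

By~\eqref{eq:max}, for large $x$ no node born by time $T(z_0)$ has level at least $x$. With~\eqref{eq:duration}, it follows that for large $x$ every node with $U_i\in[x,x+1)$ and $\Gamma_i\le z_1$ is $\alpha$-supported. Thus all but finitely many unsupported nodes satisfy $U_i\le(1-\sigma)\log\Gamma_i$.

For such a node, with $i$ large, \eqref{eq:many} provides $\Gamma_i^{\sigma/2}$ older nodes $j$ with $\xi_j\ge1$ and $W_j\ge W_i$. Each of them has $S_j\ge S_i/\xi_i$ at all times. Therefore $\sup_zp_i(z)\le2\Gamma_i^{-\sigma/2}\log\Gamma_i$, which tends to $0$ as $i\to\infty$. Any finite set of nodes is dealt with by Lemma~\ref{lem:degrees}.
\end{proof}

\begin{proof}[Proof of Item~\ref{it:diffuse} of Theorem~\ref{thm:macro}]
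Suppose first that Lemma~\ref{lem:support} applies. Fix $\delta>0$ and $\alpha\in(0,1)$. If $\xi_v\le\sqrt n$ and $\xi_vG_v(T(n))\ge2\sqrt n$, then $\xi_vG_v(T(n))\le2S_v(T(n))$. Hence, by Lemma~\ref{lem:shift},
\[
2n\ge\int_{2\sqrt n}^{\delta n}F_n(y)\,dy\ge F_n(\delta n)\int_{2\sqrt n}^{\delta n}\Bigl(\frac{\delta n}{y}\Bigr)^{\alpha}dy=(1-o(1))\frac{\delta n}{1-\alpha}F_n(\delta n).
\]
By Lemma~\ref{lem:support} and~\eqref{eq:max}, $\Pp(\max_ip_i(n)\ge\delta)\le F_n(\delta n)+o(1)\le2(1-\alpha)/\delta+o(1)$. Now let $\alpha\uparrow1$.

It remains to treat the Malthusian case, in which $\mu$ is bounded and $\E[W/(w^*-W)]>1$. Choose $\lambda>w^*$ with $\E[W/(\lambda-W)]>1$. We claim that $A(t)e^{-\lambda t}$ is bounded away from $0$ on $[\tau_1,\tau_\infty)$. If not, there are times $s$, with $z:=A(s)$ arbitrarily large, at which this function attains its minimum over $[\tau_1,s]$. Then $e^{\lambda(s-\tau_k)}\ge z/\Gamma_k$ whenever $0<\Gamma_k\le z$, so
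\[
1\ge\frac1z\sum_{k\ge1:\,\Gamma_k\le z}\xi_k\bigl((z/\Gamma_k)^{W_k/\lambda}-1\bigr).
\]
By the law of large numbers and Riemann sums, the limit inferior of the right-hand side is almost surely at least $\E\int_0^1(x^{-W/\lambda}-1)\,dx=\E[W/(\lambda-W)]>1$. This contradiction proves the claim. With~\eqref{eq:max}, it gives $\max_iS_i(T(z))=O(z^{w^*/\lambda}\log z)=o(z)$.
\end{proof}

\subsection{Proof of Item~\ref{it:hubs} of Theorem~\ref{thm:macro}}\label{sec:hubs}

In this section $\mu$ is unbounded, as it must be when $Q>1$. Fix $\eta\in(0,1/10]$, and put $\gamma:=\eta^2/4$ and $c_0:=\gamma/32$. We use Lemma~\ref{lem:speed} with this $\gamma$. For $y\ge3$ define
\[
J_y(w):=\E\bigl[(y^{1-w/W}-1)^+\bigr].
\]
This is non-decreasing in $y$. As a function of $w>0$, it decreases continuously and strictly from $y-1$ to $0$. So there is a unique $w_y$ with $J_y(w_y)=c_0$, and $w_y$ is non-decreasing in $y$. Informally, $w_y$ is the fitness a node needs in order to reach degree $y$ before one of its descendants overtakes it. For every $\ell\ge1$,
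\begin{equation}\label{eq:wy}
q(\ell)\Bigl(1-\frac{\ell}{\log y}\Bigr)\le w_y\le q\bigl(\log(y/c_0)\bigr).
\end{equation}
The lower bound follows from $c_0\ge e^{-\ell}(y^{1-w_y/q(\ell)}-1)$ and $1+c_0e^\ell\le e^\ell$. The upper bound follows from $J_y(w)\le y\,\Pp(W>w)$. In particular, $w_y\to\infty$.

Call $y$ \emph{good} if $\Pp(W\ge w_y/(1+\eta))\le y^{-4\gamma}$. For good $y$,
\begin{equation}\label{eq:Jgood}
c_0\le\E[y^{1-w_y/W};\,W\ge w_y]\le c_0+y^{-4\gamma}.
\end{equation}
Throughout this section $y\to\infty$ through good values, and $w:=w_y$. We first control the nodes with fitness below $w$. Define
\[
R(x):=\sum_{k\ge1:\,\Gamma_k\le x,\ W_k<w}\xi_k\bigl((x/\Gamma_k)^{W_k/w}-1\bigr),\qquad\eps_y:=\sup_{0<x\le y^2}\frac{R(x)}{x}.
\]

\begin{lem}\label{lem:slow}
We have $\eps_y\to0$ in probability. Moreover, for $0\le s\le t\le T(y^2)$,
\[
A_{<w}(t)\le\eps_yA(t)+M(s)e^{w(t-s)}.
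\]
\end{lem}

\begin{proof}
Let $r:=1/(1+\eta)$. The terms with $W_k\ge rw$ contribute at most $\sum_{0<\Gamma_k\le y^2}\xi_k\mathbf 1\{W_k\ge rw\}/\Gamma_k$ to $\eps_y$. With probability tending to one, no such term has $\Gamma_k\le1$. The others have total mean at most $2y^{-4\gamma}\log y\to0$.

For $W_k<rw$, convexity gives $b^{W_k/w}-1\le(W_k/rw)\,b^r$ for $b\ge1$. Let $V_w(x):=\sum_{0<\Gamma_k\le x}\xi_k\min(W_k/w,1)$ and $b_w:=\sup_{x>0}V_w(x)/x$. These terms contribute to $R(x)$ at most
\[
\frac1r\int_{(0,x]}(x/x')^r\,dV_w(x')\le\frac{b_w\,x}{r(1-r)}.
\]
Now $b_w\to0$ almost surely as $w\to\infty$. Indeed, $V_w(x)$ decreases to $0$ for each $x$, and $V_w(x)/x\to\E\min(W/w,1)$ as $x\to\infty$. This proves the first claim.

For the second claim we may assume $\eps_y\le1$. Let $s^*$ maximise $A(s')e^{-ws'}$ over $s'\in[s,t]$. A node $k$ born in $(s,s^*]$ has $e^{w(s^*-\tau_k)}\le A(s^*)/\Gamma_k$. Hence $A_{<w}(s^*)\le M(s)e^{w(s^*-s)}+\eps_yA(s^*)$. By~\eqref{eq:grow},
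\[
A_{\ge w}(t)\ge e^{w(t-s^*)}A_{\ge w}(s^*)\ge(1-\eps_y)A(s^*)e^{w(t-s^*)}-M(s)e^{w(t-s)}.
\]
Finally, $A(s^*)e^{w(t-s^*)}\ge A(t)$ by the choice of $s^*$.
\end{proof}

\begin{lem}\label{lem:success}
Let $y$ be good and large. Given any marks of the root with $W_0\ge w$ and $\xi_0\in[1,2]$, we have $A((\log y)/W_0)<4y$ with probability at least $1/2$.
\end{lem}

\begin{proof}
Let $H(x):=\sum_{0<\Gamma_k\le x,\,W_k\ge w}\xi_k(x/\Gamma_k)^{W_k/w}$, and note that $H(x)/x$ is non-decreasing. By~\eqref{eq:Jgood}, the mean number of $k\ge1$ with $W_k\ge w$ and $\Gamma_k\le4y^{1-w/W_k}$ is $4c_0+o(1)$. The other terms contribute to $H(4y)/(4y)$ a quantity with mean
\[
\E\Bigl[\int_{y^{-w/W}}^1x^{-W/w}\,dx;\ W\ge w\Bigr]\le\frac{c_0}{\gamma}+o(1).
\]
To see this, note that the integral is at most $y^{1-w/W}/\gamma$ if $W\ge(1+\gamma)w$. Otherwise it is at most $y^\gamma\log y$, and $\Pp(W\ge w)\le y^{-4\gamma}$. Hence $\Pp(H(4y)>y)\le4c_0+4c_0/\gamma+o(1)\le1/4+o(1)$. Using Lemma~\ref{lem:slow}, we conclude that with probability at least $1/2$,
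\[
R(x)+H(x)\le x/2\qquad\text{for all }x\le4y.
\]
This event depends only on $\Pi$.

On this event, suppose that $A(s)$ first equals $4e^{W_0s}$ at a time $s\le(\log y)/W_0$, and put $x:=A(s)\le4y$. For $0<\tau_k\le s$ we have $\Gamma_k\le4e^{W_0\tau_k}$, so $G_k(s)\le(x/\Gamma_k)^{W_k/W_0}\le(x/\Gamma_k)^{W_k/w}$. The root has $S_0(s)<x/2$. Thus $x<x/2+R(x)+H(x)\le x$, a contradiction.
\end{proof}

For $z\ge4y$, our candidate hubs at size $z$ and their intensity are
\[
\cH(y,z):=\{v\ne0:W_v\ge w_y,\ G_v(T(z))\ge y\},\qquad\Lambda(y,z):=\int_{[w_y,\infty)}A\Bigl(T(z)-\frac{\log y}{a}\Bigr)\mu(da).
\]
Let $\nu(y,z):=\E\,\#\{v:S_v(T(2z))\ge y/2\}$ and $C_1:=2/\Pp(1\le\xi_0\le2)$.

\begin{lem}\label{lem:intensity}
For large good $y$ and $z\ge4y$,
\[
\E|\cH(y,z)|\le\E\Lambda(y,z)\le C_1\nu(y,z)\le4C_1z/y.
\]
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:mecke}. An individual of fitness $a$ inserted at time $s$ can belong to $\cH(y,z)$ only if $a\ge w$ and $s\le T^+(z)-(\log y)/a\le T(z)-(\log y)/a$. This gives the first inequality.

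Conversely, insert $\omega'$ at a time $s\le T(z)-(\log y)/a$, where $a\ge w$ is the fitness of its root. Given $a$, with probability at least $1/C_1$ this root has $\xi\in[1,2]$ and $\omega'$ satisfies the conclusion of Lemma~\ref{lem:success}. In that case, at time $t:=s+(\log y)/a$ we have $A(t)+A'(t-s)\le z+4y\le2z$. So $T^+(2z)\ge t$, and the inserted root has $S\ge y-1$ at time $T^+(2z)$. This gives the second inequality. The third holds because $\sum_vS_v(T(2z))=2z$.
\end{proof}

\begin{prop}\label{prop:tight}
For every $\eps>0$ there is $k\in\N$ with the following property. If $z$ is large and every $y\in[2^{-k}z,z]$ is good, then there is a deterministic $y\in[2^{-k}z,z/4]$ such that
\[
\Pp\Bigl(\sum_{v\notin\cH(y,z)}S_v(T(z))>\eps z\Bigr)\le\eps.
\]
\end{prop}

\begin{proof}
Let $y_j:=2^{-j}z$ for $2\le j\le k$. Then $\sum_jy_j\nu(y_j,z)\le\E\sum_v4S_v(T(2z))=8z$. By Lemma~\ref{lem:intensity}, we can choose $y$ among the $y_j$ so that $\Lambda:=\Lambda(y,z)$ satisfies
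\begin{equation}\label{eq:pigeon}
y\,\E\Lambda\le\frac{8C_1z}{k-1}.
\end{equation}
Write $T:=T(z)$. Error terms below refer to $z\to\infty$ with $k$ fixed.

\emph{Fitness below $w$.} For $a\ge w$, apply Lemma~\ref{lem:slow} with $t=T$ and $s=\max\{0,T-(\log y)/a\}$. By~\eqref{eq:Xi},
\[
\bigl(A_{<w}(T)-\eps_yz\bigr)\,y^{1-w/a}\le\Xi\,y\Bigl(A\Bigl(T-\frac{\log y}{a}\Bigr)+1\Bigr).
\]
Integrating over $a\in[w,\infty)$ with respect to $\mu$, and using~\eqref{eq:Jgood}, we obtain
\begin{equation}\label{eq:low}
A_{<w}(T)\le\Xi\,y\Lambda/c_0+o_\Pp(z).
\end{equation}

\emph{Fitness at least $w$.} With probability tending to one, the root has fitness below $w$. The remaining individuals outside $\cH(y,z)$ then contribute at most
\[
X:=\sum_{v\ne0:\ W_v\ge w,\ \tau_v\le T}\xi_v\min\{G_v(T),y\}.
\]
Each summand is non-decreasing in $T$, and $T^+\le T$. So Lemma~\ref{lem:mecke} gives
\[
\E X\le\E\int_{[w,\infty)}I(a)\,\mu(da),\qquad I(a):=\int_0^T\min\{e^{a(T-s)},y\}\,dA(s).
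\]
Fix $a\ge w$, put $s_0:=T-(\log y)/a$, and define
\[
I_1:=\int_{s_0}^Te^{a(T-s)}\,dA(s),\qquad I_2:=a\int_{s_0}^Te^{a(T-s)}A(s)\,ds.
\]
Integration by parts gives $I(a)=yA(s_0)+I_1=z+I_2$. Apply Lemma~\ref{lem:speed} with $\rho=(1-2\gamma)a$, for which $(1+\gamma)\rho\le(1-\gamma)a$. Integrating the term with $A_{\ge\rho}$ by parts, we get
\[
I_1\le(1-\gamma)I_2+yY+z+a\int_{s_0}^Te^{a(T-s)}ze^{-\rho(T-s)}\,ds\le(1-\gamma)I_2+yY+z+\frac{zy^{2\gamma}}{2\gamma}.
\]
Hence $\gamma I_2\le yA(s_0)+yY+zy^{2\gamma}/(2\gamma)$. Since $\mu([w,\infty))\le y^{-4\gamma}$, it follows that
\begin{equation}\label{eq:high}
\E X\le y\,\E\Lambda/\gamma+o(z).
\end{equation}
The law of $\Xi$ does not depend on $k$ or $z$. So for large $k$ the claim follows from~\eqref{eq:pigeon}, \eqref{eq:low}, \eqref{eq:high} and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Item~\ref{it:hubs} of Theorem~\ref{thm:macro}]
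Let $\cN$ be the set of $n$ such that
\[
q(\eta\log n)\ge(1+5\eta)\,q(\eta^2\log n).
\]
If $Q>1$, choose $\eta\le1/10$ with $1+5\eta<Q$. There are $x_j\to\infty$ with $q(2x_j)\ge(1+5\eta)q(x_j)$, and then $\lceil e^{2x_j/\eta}\rceil\in\cN$ for large $j$. If $\liminf q(Cx)/q(x)>1$, then for small $\eta$ the set $\cN$ contains all large integers.

Fix $k$. For large $n\in\cN$ and $y\in[2^{-k}n,n]$, the bound~\eqref{eq:wy} gives
\[w_y\ge(1-2\eta)q(\eta\log n)>(1+\eta)q(\eta^2\log n).\]
So $\Pp(W\ge w_y/(1+\eta))\le n^{-\eta^2}\le y^{-4\gamma}$, and $y$ is good. By Proposition~\ref{prop:tight}, with probability at least $1-\eps$ the set $\cH(y,n)$ has total share at least $1-\eps$. By Lemma~\ref{lem:intensity}, its expected size is at most $4C_12^k$. Markov's inequality and Lemma~\ref{lem:degrees} complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:winner}}\label{sec:winner}

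\subsubsection{Necessity in Item~\ref{it:iff}}

If $Q=1$, the tree is diffuse. Let $1<Q<\infty$, take $\alpha$ from Lemma~\ref{lem:support}, and suppose that $\max_ip_i(n)\to1$ in probability along $\cN$. Then $F_n(n/2)\ge1-o(1)$ along $\cN$. For large $n$, each individual counted by $F_n(n/4)$ has share at least $1/5$. So there are at most five of them, and at most one when $\max_ip_i(n)>4/5$. Hence $F_n(n/4)\le1+o(1)$, contradicting Lemma~\ref{lem:shift} with $K=2$.

Now let $\mu$ be ultra-heavy. Doubling $c$, we may assume that $q(x+c)\ge x^2q(x)$ for large $x$. Put $L:=\log n$. Consider the event that $M(T(n))\le3n$, and that exactly two nodes with $\Gamma\le n$ have level above $L$, namely nodes $i,j\ge1$ with $\xi_i,\xi_j\ge1$ and
\[
\Gamma_i\le n/4,\quad U_i\in(L+c,L+c+1],\qquad\Gamma_j\in[n/2,3n/4],\quad U_j>L+2c+1.
\]
Since $\Pi$ is Poisson and $\Pp(M(T(n))\le3n)\to1$, the probability of this event is bounded away from $0$.

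On this event $T(n)-\tau_i\le\log(1+n)/W_i$. During $[\tau_i,T(n)]$, the nodes other than $i$ and $j$ therefore add at most $3nq(L)\log(1+n)/W_i=o(n)$ to $A$. Likewise, during $[\tau_j,T(n)]$, the node $i$ adds at most $3nW_i\log(1+n)/W_j=o(n)$. Thus $S_i(T(n))=\Gamma_j-\Gamma_i+o(n)$ and $S_j(T(n))=n-\Gamma_j+o(n)$. Both nodes have share at least $1/4-o(1)$, so the winner does not take all along any sequence. \qed

\subsubsection{A deterministic condition for a single winner}

From now on $\mu$ is unbounded, and we use the notation of Section~\ref{sec:hubs} with $\eta=1/10$.

\begin{prop}\label{prop:single}
For every $\eps\in(0,1/4)$ there are $K>1$, $\delta\in(0,1)$ and $\zeta\in(0,1/2)$ with the following property. If $z$ is large and
\begin{equation}\label{eq:cond}
1+\log^+\bigl(z\,\Pp(W\ge w_{\delta z}/2)\bigr)\le\zeta\,\frac{w_{\delta z}}{w_z}\log z,
\end{equation}
then
\[
\frac1{\log K}\int_{z/K}^z\Pp\Bigl(\max_ip_i(x)<1-2\eps\Bigr)\frac{dx}{x}\le5\eps.
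\]
\end{prop}

\begin{proof}
We show that the number of hubs in the window $[z/K,z]$ is bounded independently of $K$, and that their fitnesses are well separated. Two such hubs can share the lead only briefly.

\emph{Step 1: constants.} Put $N:=\lceil(16C_1+1)/\eps\rceil+1$ and $\kappa:=N/\eps$. Choose $K$ with $N^2\log(4\kappa^3)\le\eps\log K$. Let $k$ be given by Proposition~\ref{prop:tight} for $\eps/K$, and put $\delta:=2^{-k}$. Choose $b\ge1$ with $\Pp(\xi_0\notin[1/b,b])\le\eps\delta/(4C_1)$, and put $\Delta:=\log(2b/\delta)$.

Condition~\eqref{eq:cond} gives $\Pp(W\ge w_{\delta z}/2)\le z^{-1/2}$, so every $y\in[\delta z,z]$ is good. Take $y$ from Proposition~\ref{prop:tight}. Write $T:=T(z)$, $\cH:=\cH(y,z)$, $\Lambda:=\Lambda(y,z)$ and $\Omega:=2w_z/w_y\ge2$. Recall that $\E\Lambda\le4C_1/\delta$.

For $\theta\in(0,1)$ and $a\ge w_y$, define
\[
g(a):=2\theta\Delta\Bigl(2A\Bigl(T-\frac{\log y}a\Bigr)+Y\Bigr)+zy^{-\theta/\Omega}.
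\]
Suppose that $\max\{w_y,a/\Omega\}\le m\le a$, and let $I\subseteq(-\infty,T-(\log y)/a]$ be an interval of length at most $2\Delta/m$. For large $z$, Lemma~\ref{lem:speed} with $\rho=\theta m$ gives
\begin{equation}\label{eq:window}
\int_IdA(s)\le g(a).
\end{equation}
Let $B:=(w_{\delta z}/w_z)\log z$, so that $B\ge1/\zeta$ by~\eqref{eq:cond}. If $\zeta\le\theta/8$ and $\log y\ge\frac12\log z$, then
\[
zy^{-\theta/\Omega}\,\Pp(W\ge w_y)\le e^{\zeta B-\theta B/4}\le e^{-\theta/(8\zeta)}.
\]
We may therefore choose first $\theta$ and then $\zeta$ so small that
\begin{equation}\label{eq:small}
\E\int_{[w_y,\infty)}g(a)\,\mu(da)\le2\theta\Delta\Bigl(\frac{8C_1}\delta+\E Y\Bigr)+e^{-\theta/(8\zeta)}\le\frac{\eps\delta}{2b}.
\end{equation}

\emph{Step 2: few hubs have fitness at least $w_z$.} Let $\cH':=\{v\in\cH:W_v\ge w_z\}$. As in Lemma~\ref{lem:intensity},
\[\E|\cH'|\le\E\int_{[w_z,\infty)}A\Bigl(T-\frac{\log y}a\Bigr)\mu(da).\]
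Apply~\eqref{eq:window} with $m=a$ to the interval $(T-(\log z)/a,\,T-(\log y)/a]$. By~\eqref{eq:small} and Lemma~\ref{lem:intensity},
\[
\E|\cH'|\le\E\Lambda(z,4z)+1\le16C_1+1.
\]
So $|\cH'|\le N-1$ with probability at least $1-\eps$.

\emph{Step 3: hubs have separated fitnesses.} Call $v\in\cH$ \emph{regular} if $\xi_v\in[1/b,b]$. By Lemma~\ref{lem:mecke}, the expected number of other members of $\cH$ is at most $\Pp(\xi_0\notin[1/b,b])\,\E\Lambda\le\eps$. A regular $v$ has $G_v(T)\le1+bz$, and hence
\begin{equation}\label{eq:age}
\log y\le W_v(T-\tau_v)\le\log y+\Delta.
\end{equation}
Call two distinct regular members of $\cH$ \emph{close} if the ratio of their fitnesses lies in $[1/\Omega,\Omega]$. Each close pair can be ordered as $(v,v')$ with $v'$ not a descendant of $v$. We count these ordered pairs by Lemma~\ref{lem:mecke}, inserting $v$ at time $s$ with fitness $a\ge w_y$.

The node $v'$ lies in $\omega$. Since $T^+\le T$, it has $S_{v'}(T)\ge(y-1)/b$, so there are at most $2b/\delta$ choices for it. In the tree after insertion, \eqref{eq:age} holds for both $v$ and $v'$, with $T^+$ in place of $T$. The inequality for $v'$ confines $T^+$ to an interval of length $\Delta/W_{v'}$ determined by $v'$. The inequality for $v$ then confines $s$ to an interval determined by $v'$ and $a$, of length at most $2\Delta/\min\{a,W_{v'}\}$. It also gives $s\le T-(\log y)/a$. So~\eqref{eq:window} applies with $m=\min\{a,W_{v'}\}$. By~\eqref{eq:small}, the expected number of close pairs is at most $\eps$.

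\emph{Step 4: conclusion.} With probability at least $1-4\eps$, the following all hold:
\begin{itemize}
\item $\sum_{v\notin\cH}S_v(T)\le\eps z/K$;
\item $|\cH'|\le N-1$;
\item all members of $\cH$ are regular;
\item no two members of $\cH$ are close.
\end{itemize}
We work on this event. Two members of $\cH\setminus\cH'$ would be close, so $|\cH|\le N$. Any two members of $\cH$ have fitnesses differing by a factor of at least $2$.

For $x\in[z/K,z]$, the set $\cH$ has total share at least $1-\eps$ at size $x$. So if $\max_ip_i(x)<1-2\eps$, then two members of $\cH$ have share at least $1/\kappa$. Fix $v,v'\in\cH$ with $W_v\ge2W_{v'}$, and suppose that both have share at least $1/\kappa$ at two sizes $x_1<x_2$ in $[z/K,z]$. Put $r:=x_2/x_1$ and $h:=T(x_2)-T(x_1)$. For large $z$ we have $G_{v'}(T(x_1))\ge2$, because $\xi_{v'}\le b$. Therefore
\[
e^{W_vh}\le\frac{S_v(T(x_2))}{S_v(T(x_1))}\le\kappa r\qquad\text{and}\qquad\frac r\kappa\le\frac{S_{v'}(T(x_2))}{S_{v'}(T(x_1))}\le2e^{W_{v'}h}.
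\]
It follows that $r\le2\kappa\sqrt{\kappa r}$, that is, $r\le4\kappa^3$. Summing over pairs, the set of $x\in[z/K,z]$ with $\max_ip_i(x)<1-2\eps$ has $dx/x$-measure at most $N^2\log(4\kappa^3)\le\eps\log K$. Taking expectations completes the proof.
\end{proof}

\subsubsection{Sufficiency in Item~\ref{it:iff}}

Suppose that $Q=\infty$ and that $\mu$ is not ultra-heavy. We show that, for any $\delta\in(0,1)$ and $\zeta\in(0,1/2)$, condition~\eqref{eq:cond} holds for arbitrarily large $z$. By Proposition~\ref{prop:single}, for each $\eps$ there are then arbitrarily large sizes $x$ with $\Pp(\max_ip_i(x)<1-2\eps)\le5\eps$. Letting $\eps\downarrow0$ and using Lemma~\ref{lem:degrees} produces the set $\cN$.

\emph{Case 1: $\log q(x)=o(x)$.} Put $\sigma:=\zeta/10$. Since $Q=\infty$, we also have $\limsup q((1+\sigma)x)/q(x)=\infty$. Take a large $x$ with $q((1+\sigma)x)\ge5q(x)/\sigma$, and consider the range of $y$ given by
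\[(1+2\sigma)x\le\log y\le(1+3\sigma)x.\]
In this range, \eqref{eq:wy} with $\ell=(1+\sigma)x$ gives $w_y>2q(x)$, so $\Pp(W\ge w_y/2)\le e^{-x}$. By the upper bound in~\eqref{eq:wy}, $\log w_y$ increases by only $o(x)$ over the range. So the range contains an interval $[\delta z,z]$ with $w_z\le2w_{\delta z}$. For this $z$, the left-hand side of~\eqref{eq:cond} is at most $1+3\sigma x$, and the right-hand side is at least $5\sigma x$.

\emph{Case 2: $\limsup(\log q(x))/x>\beta$ for some $\beta>0$.} We look for a point before which $q$ rises steeply and after which it is nearly flat. Fix an integer $c$ with $e^{1-c}/\delta\le c_0/2$. The function $\log q(x)-\beta x$ is unbounded above on $\N$. Take a large integer $x_1$ at which it attains its maximum over $\{1,\dots,x_1\}$. Let $x$ be the first element of $\{x_1,x_1+c,x_1+2c,\dots\}$ such that
\begin{equation}\label{eq:flat}
q(x+c)\le x^{1/4}q(x).
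\end{equation}
Such an element exists. Indeed, $q(x'+5c)<x'q(x')$ for some $x'>x_1$, as $\mu$ is not ultra-heavy. The interval $[x',x'+5c]$ contains four consecutive steps of the progression, and one of them satisfies~\eqref{eq:flat}.

Over each step between $x_1$ and $x$, the function $\log q$ increases by at least $\frac14\log x_1\ge\beta c$. By the choice of $x_1$ and the monotonicity of $q$,
\[
q(x-h)\le e^{-\beta(h-c)}q(x)\qquad\text{for }0\le h\le x-1.
\]
Define $z$ by $\log(\delta z)=x+1$, and put $\underline w:=q(x)/(x+1)$. By~\eqref{eq:wy}, $w_{\delta z}\ge\underline w$. The last display gives $q(x-h)<\underline w/2$ for some $h=O(\log x)$. Hence
\[
z\,\Pp(W\ge\underline w/2)\le ze^{-(x-h)}=x^{O(1)},
\]
and the left-hand side of~\eqref{eq:cond} is $O(\log x)$.

Next put $\overline w:=x^{-1/2}q(x)$. Then $\overline w\ge\underline w$, and $\overline w\ge x^{-3/4}q(x+c)$ by~\eqref{eq:flat}. Splitting according to whether $W>q(x+c)$, we find for large $x$ that
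\[
J_z(\overline w)\le ze^{-(x+c)}+z\,\Pp(W>\overline w)\,z^{-x^{-3/4}}\le\frac{c_0}2+x^{O(1)}e^{-x^{1/4}}\le c_0.
\]
So $w_z\le\overline w$, and the right-hand side of~\eqref{eq:cond} is at least $\zeta\sqrt x$. Thus~\eqref{eq:cond} holds when $x_1$ is large. \qed

\subsubsection{Proof of Item~\ref{it:density}}

Fix $\eps$, and take $K,\delta,\zeta$ from Proposition~\ref{prop:single}. For any $\sigma\in(0,1/2)$ and large $z$, the bound~\eqref{eq:wy} and the assumption on $q$ give
\[
w_{\delta z}\ge\tfrac\sigma2\,q((1-\sigma)\log z)>2q((1-2\sigma)\log z).
\]
So the left-hand side of~\eqref{eq:cond} is $o(\log z)$. Consequently, for each $C>1$, condition~\eqref{eq:cond} holds for all large $z$ with $w_z\le Cw_{\delta z}$.

The moment assumption and~\eqref{eq:wy} give $\log w_z=O(\log z)$. Hence
\[
\int_{3/\delta}^Z\log\frac{w_z}{w_{\delta z}}\,\frac{dz}z\le\log(1/\delta)\log\frac{w_Z}{w_3}=O(\log Z).
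\]
The set of $z$ with $w_z>Cw_{\delta z}$ therefore has upper logarithmic density $O(1/\log C)$. As $C$ is arbitrary, \eqref{eq:cond} holds outside a set of logarithmic density zero. Averaging the conclusion of Proposition~\ref{prop:single} over $z$, we obtain
\[
\limsup_{Z\to\infty}\frac1{\log Z}\int_1^Z\Pp\Bigl(\max_ip_i(x)<1-2\eps\Bigr)\frac{dx}x\le5\eps.
\]
Since $\eps$ is arbitrary, Lemma~\ref{lem:degrees} shows that the logarithmic averages of the non-negative sequence $1-\E[D_n^{(1)}]/n$ tend to $0$. This sequence therefore tends to $0$ along a set of logarithmic density one. \qed

\end{document}
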